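\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\dd{\mathrm{d}}
\newcommand\re{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\pa{\partial}
\newcommand\om{\omega}
\newcommand\vep{\varepsilon}
\newcommand\cR{\mathcal{R}}
\newcommand\cN{\mathcal{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\ov{\overline}

\begin{document}
\title{Vortices and Antivortices Generated by Gauged Harmonic Maps\\ with Arbitrary Charges and Arbitrary Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite-energy planar solutions of the BPS equations of the dually gauged harmonic map model of Han, Huang, and Yang, allowing any number of Higgs fields and Abelian gauge fields, any real charges, and any vacuum. This includes the unbroken vacuum, which those authors left open. The classification holds for every linear torus action on a complex projective space, with no regularity assumption on the level of the moment map. We show that a solution is determined by a tuple of polynomials and its flux vector, and we give necessary and sufficient conditions on these data. The fluxes need not be quantized and may fill a polyhedral region on which the energy is constant. We also determine the behavior of every solution at infinity, up to a bounded term, as a finite sum of iterated logarithms.
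\end{abstract}

\section{Introduction}

A planar BPS vortex configuration of the Abelian Higgs theory is determined by the zeros of its Higgs field, which may be placed anywhere \cite{T}. In the gauged harmonic map model of Schroers \cite{S1,S2} the Higgs field takes values in a sphere, and vortices (zeros) are joined by antivortices (poles). The structure of the solutions then depends on the vacuum. If the vacuum breaks the gauge symmetry, the zeros and poles determine the solution and the flux is quantized \cite{Y1}. If it does not, solutions exist only when the poles outnumber the zeros by at least two, and they form a family labeled by the flux \cite{Y0}. At one end of the flux interval a term $\ln\ln|x|$ enters the asymptotics; see \cite{CZ} and \cite[Theorem 1.1]{CHV} for this scalar theory.

Motivated by the description of impurities in \cite{TW}, Han, Huang, and Yang \cite{HHY} coupled two harmonic maps to two gauge fields. For linearly independent charges and the equatorial vacuum, which breaks both symmetries, they proved that any prescribed zeros and poles are realized by a unique finite-energy planar solution. They proposed the unbroken vacuum as a problem for further study. Variants with other potentials and with Born--Infeld dynamics appear in \cite{XY1,XY2}. These models also belong to the theory of symplectic vortices. Over a compact surface, existence is decided by a Hitchin--Kobayashi correspondence \cite{Mu,Ba}. Over the plane, the most general classification known to us is that of Venugopalan and Woodward \cite{VW}. It allows non-Abelian groups, but it assumes that the gauge group has finite stabilizers on the zero level of the moment map. This assumption fails exactly when some vacuum leaves a continuous symmetry unbroken.

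In this work we remove that assumption for Abelian gauge groups and projective targets, and so obtain all finite-energy planar solutions of the model of \cite{HHY} for every choice of its parameters. No boundary condition is imposed, and the number of vortices is not assumed to be finite. The admissible fluxes are characterized by a positivity condition and by a balancing condition at infinity. The latter is a truncated form of Kohlberg's criterion for the nucleolus of a cooperative game \cite{Ko}.

The paper is organized as follows. Section 2 introduces the model and reduces it to an elliptic system, and Section 3 states the theorems. In Section 4 we construct approximate solutions at infinity. Their iterated logarithms arise from a recursion of the kind found for gradient flows by Haiden, Katzarkov, Kontsevich, and Pandit \cite{HKKP}; see also \cite{IN,La}. In Section 5 we prove comparison inequalities and existence. The scalar method of sub- and supersolutions is not available, because the system is in general not cooperative. In its place we obtain an $L^1$ estimate of Brezis--Strauss type \cite{BS} for the system, using a theorem of G\"unt\"urk and Thao \cite{GT} on products of projections. In Section 6 we show that there are no other solutions and compute fluxes, energies, and asymptotics. Section 7 contains a summary and comments.

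\section{Vortex equations for arbitrary charges and vacuum}

\subsection{The multiply gauged harmonic map model}

Let $q_1,\dots,q_n$ be the stereographic coordinates of $n$ smooth maps $\R^2\to S^2$. Let $(A_1,A_2)$ be a smooth gauge field with values in $\R^\nu$, and let $F=\pa_1A_2-\pa_2A_1$. Given charges $Q_j\in\R^\nu$ and a vacuum parameter $\tau\in\R^\nu$, set $D_lq_j=\pa_lq_j-\ii(Q_j\cdot A_l)q_j$. The energy $E$ is the integral of
\begin{equation}\label{H1}
\cH=\frac12|F|^2+4\sum_{j=1}^n\frac{|D_1q_j|^2+|D_2q_j|^2}{(1+|q_j|^2)^2}+8|\mu|^2,\qquad
\mu=\sum_{j=1}^n\frac{|q_j|^2}{1+|q_j|^2}\,Q_j-\tau .
\end{equation}
Up to a choice of orientation, the BPS equations are
\begin{equation}\label{BPS1}
D_1q_j+\ii D_2q_j=0\quad(1\le j\le n),\qquad F=-4\mu .
\end{equation}
The model of \cite{HHY} has $n=\nu=2$, $Q_1=(a,b)$, $Q_2=(c,d)$. The vacuum treated there is $\tau=\frac12(Q_1+Q_2)$, and the unbroken vacuum is $\tau=0$.

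\subsection{Projective formulation and the governing system}

It is convenient to work with a more general model. Let $\Phi=[\Phi_0:\dots:\Phi_k]$ map $\R^2$ into $\C P^k$, and give $\Phi_i$ the \emph{weight} $\om_i\in\R^\nu$, so that $D_l\Phi_i=\pa_l\Phi_i-\ii(\om_i\cdot A_l)\Phi_i$. Let $D_l^\perp\Phi$ be the component of $D_l\Phi$ orthogonal to $\Phi$, and set
\[
\rho_i=\frac{|\Phi_i|^2}{|\Phi|^2},\qquad \mu=\sum_i\rho_i\om_i,\qquad
\cH=\frac12|F|^2+4\,\frac{|D_1^\perp\Phi|^2+|D_2^\perp\Phi|^2}{|\Phi|^2}+8|\mu|^2 .
\]
The BPS equations are
\begin{equation}\label{BPS2}
D_1^\perp\Phi+\ii D_2^\perp\Phi=0,\qquad F=-4\mu .
\end{equation}
The Segre embedding
\begin{equation}\label{Segre}
\Phi_\epsilon=\prod_jq_j^{\epsilon_j},\qquad \om_\epsilon=\sum_j\epsilon_jQ_j-\tau,\qquad \epsilon\in\{0,1\}^n,
\end{equation}
turns \eqref{H1}--\eqref{BPS1} into a special case of this model.

We make two harmless normalizations. Components $\Phi_i$ that vanish identically are discarded. We then replace $\R^\nu$ by the span of the remaining weights, since by \eqref{BPS2} the part of $A$ orthogonal to this span is pure gauge. Thus \emph{no $\Phi_i$ vanishes identically and the weights span $\R^\nu$}.

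After a gauge transformation we have $(A_1,A_2)=\frac12(\pa_2h,-\pa_1h)$ for a smooth $h:\R^2\to\R^\nu$, and $F=-\frac12\Delta h$. The first equation in \eqref{BPS2} then says that $\Phi=[\re^{\om_i\cdot h/2}f_i]$, where the $f_i$ are entire functions of $z=x_1+\ii x_2$ without a common zero. The second equation becomes
\begin{equation}\label{eq}
\Delta h=M(x,h):=8\sum_i\rho_i(x,h)\,\om_i,\qquad
\rho_i(x,h)=\frac{|f_i|^2\re^{\om_i\cdot h}}{\sum_j|f_j|^2\re^{\om_j\cdot h}} .
\end{equation}
Two pairs $(f,h)$ give gauge equivalent configurations exactly when they are related by
\begin{equation}\label{gauge}
f_i\mapsto\re^{g_0+\om_i\cdot g}f_i,\qquad h\mapsto h-2\,\mathrm{Re}\,g,
\end{equation}
with entire $g_0:\C\to\C$ and $g:\C\to\C^\nu$.

Put $u_i=\ln|f_i|^2+\om_i\cdot h$ and $G(x,h)=\ln\sum_i\re^{u_i}$. Then $G$ is smooth, it is convex in $h$, and $M=8\nabla_hG$. Away from the zeros of the $f_i$, a solution satisfies $D_1\Phi_i=\frac12\Phi_i(\pa_1-\ii\pa_2)u_i$. Hence
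\begin{equation}\label{HG}
\Delta\big[G(x,h(x))\big]=8|\mu|^2+\sum_i\rho_i|\nabla u_i|^2-\Big|\sum_i\rho_i\nabla u_i\Big|^2=\frac12\cH .
\end{equation}
By continuity the two ends of \eqref{HG} agree everywhere. When $F$ is integrable, we call
\[
\xi=\frac1{2\pi}\int_{\R^2}F\,\dd x=-\frac1{4\pi}\int_{\R^2}\Delta h\,\dd x
\]
the \emph{flux}. Throughout, $r=|x|$, $t=\ln r$, and $\ov u(r)$ is the mean of $u$ over the circle of radius $r$ about the origin. We write $\ln_l$ for the $l$-fold iterated logarithm. Asymptotic statements refer to large values of the variable.

\section{Existence and uniqueness theorems}

We begin with independent charges, where the answer is most explicit.

\begin{theorem}\label{th1}
Let $n=\nu$, let $Q_1,\dots,Q_n$ be linearly independent, and write $\tau=\sum_js_jQ_j$. Consider solutions of \eqref{BPS1} on $\R^2$ in which no $q_j$ is identically $0$ or $\infty$. If such a solution has finite energy, then $s\in[0,1]^n$, each $q_j$ has finitely many zeros and poles, and $F$ is integrable.

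Conversely, let $s\in[0,1]^n$, and prescribe for each $q_j$ disjoint sets of $N_j$ zeros and $P_j$ poles, counted with multiplicity. For $m\in\R^n$ put
\[
\lambda_j=N_j-P_j+\sum_l(Q_j\cdot Q_l)m_l .
\]
There is a finite-energy solution with these zeros and poles and with flux $-\sum_jm_jQ_j$ if and only if, for every $j$,
\begin{equation}\label{cond}
\begin{cases}
\lambda_j=0&\text{if }0<s_j<1,\\
\lambda_j\le-1\ \text{ and }\ m_j>0&\text{if }s_j=0,\\
\lambda_j\ge1\ \text{ and }\ m_j<0&\text{if }s_j=1.
\end{cases}
\end{equation}
This solution is unique modulo gauge transformations, and
\[
E=8\pi\sum_j\big(s_jN_j+(1-s_j)P_j\big),\qquad \ln|q_j|^2=2\lambda_j\ln r+O(\ln\ln r).
\]
\end{theorem}

The case $n=2$, $s=(\frac12,\frac12)$ gives the existence, uniqueness, flux, and energy statements of \cite[Theorem 3.2]{HHY}. The case $n=2$, $s=0$ answers the question on the unbroken vacuum raised in \cite[Section 7]{HHY}. With $K_j=P_j-N_j-1$, finite-energy solutions exist in that vacuum if and only if
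\begin{equation}\label{unbroken}
\begin{cases}
K_1>0,\quad K_2>0,&\text{when }ac+bd\ge0,\\
(c^2+d^2)K_1>(ac+bd)K_2,\quad (a^2+b^2)K_2>(ac+bd)K_1,&\text{when }ac+bd<0 .
\end{cases}
\end{equation}

We now drop all assumptions on the charges. Call a nonempty index set $I$ \emph{balanced} if $\sum_{i\in I}c_i\om_i=0$ for some numbers $c_i>0$. A union of balanced sets is balanced. For polynomials $f_i$ of degrees $d_i$ and for $\xi\in\R^\nu$, define
\[
\alpha(\xi)=\max_i\,(d_i-\om_i\cdot\xi),\qquad \beta_i(\xi)=\alpha(\xi)-d_i+\om_i\cdot\xi\ge0 .
\]
If $h\sim-2\xi\ln r$, then $\rho_i=r^{-2\beta_i(\xi)+o(1)}$. We consider two conditions on $\xi$.
\begin{itemize}
\item[(B)] For every $\kappa\in[0,1)$, the set $\{i:\beta_i(\xi)\le\kappa\}$ is balanced.
\item[(P)] $-\xi=\sum_{i=0}^km_i\om_i$ for some numbers $m_i>0$.
\end{itemize}

\begin{theorem}\label{th2}
Let $\om_0,\dots,\om_k$ be arbitrary vectors spanning $\R^\nu$.
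\begin{enumerate}
\item[(i)] Every finite-energy solution of \eqref{BPS2} on $\R^2$ has integrable $F$. It is gauge equivalent to a solution in which the $f_i$ are polynomials and $h=O(\ln r)$.
\item[(ii)] Let $f_0,\dots,f_k$ be nonzero polynomials without a common zero, and let $\xi\in\R^\nu$. Then \eqref{eq} has a solution with $h=O(\ln r)$ and flux $\xi$ if and only if {\rm(B)} and {\rm(P)} hold. This solution is unique, and its energy is
\[
E=8\pi\alpha(\xi)=8\pi\min_{\R^\nu}\alpha .
\]
\item[(iii)] Two of these solutions are gauge equivalent if and only if they have the same flux and their polynomials are related by \eqref{gauge} with constant $g_0$ and $g$.
\item[(iv)] The set $\Xi$ of vectors satisfying {\rm(B)} is nonempty if and only if $0$ lies in the convex hull of the weights. It is then a closed convex polyhedron.
\end{enumerate}
\end{theorem}

If $0$ is interior to the convex hull of the weights, then (P) always holds, so that all polynomial data are realized. Under the hypothesis of \cite{VW} on $\C P^k$, the weights of every balanced set span $\R^\nu$. Then $\Xi$ is a single point and (B) reduces to the case $\kappa=0$, which is the stability condition at infinity of \cite{VW}.

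Without that hypothesis, even the equatorial vacuum can carry a continuum of fluxes. Take two species with $\nu=1$ and $Q_1=Q_2=\tau=1$, which is the degenerate case $a=c=1$, $b=d=0$ of \cite{HHY}. Put $n_j=N_j-P_j$ and suppose $n_1\ge n_2$. By \eqref{Segre} and (B), the only flux is $\frac12(n_1+n_2)$ if $n_1-n_2\le2$. Otherwise the fluxes fill the interval $[n_2+1,n_1-1]$.

To describe the asymptotics we need a recursion. Let $(v_j)_{j\in J}$ be a nonempty finite family of vectors whose convex hull omits $0$. Let $\gamma_1$ be the shortest vector with $v_j\cdot\gamma_1\ge1$ for all $j$, and let $T=\{j:v_j\cdot\gamma_1=1\}$. By the Lagrange multiplier rule, $\gamma_1$ is a nonnegative combination of the $v_j$, $j\in T$. Let $S\subset T$ be the largest support of such a representation, and let $Y$ be the span of the $v_j$, $j\in S$. The \emph{derived family} consists of the projections onto $Y^\perp$ of the $v_j$, $j\in T\setminus S$. Its convex hull again omits $0$, by Lemma \ref{omit}. Repeating the construction until the family is empty produces mutually orthogonal nonzero vectors $\gamma_1,\dots,\gamma_L$.

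For $\xi\in\Xi$ we apply this to the following family. Let $I$ be the largest balanced subset of $\{i:\beta_i(\xi)\le1\}$. By (B) it contains every $i$ with $\beta_i(\xi)<1$. Set
\begin{equation}\label{IVJ}
V=\mathrm{span}\{\om_i:i\in I\},\qquad J=\{j\notin I:\beta_j(\xi)=1\},\qquad v_j=\Pi_{V^\perp}\om_j\quad(j\in J),
\end{equation}
where $\Pi$ denotes orthogonal projection. The convex hull of these $v_j$ omits $0$, again by Lemma \ref{omit}. If $J$ is empty, we take $L=0$ and $\gamma_1=0$.

\begin{theorem}\label{th3}
The solution in Theorem \ref{th2}{\rm(ii)} satisfies
\begin{equation}\label{asym}
h=-2\xi\ln r-2\gamma_1\ln_2r-\sum_{l=2}^L\gamma_l\ln_{l+1}r+O(1),\qquad L\le\nu .
\end{equation}
\end{theorem}

A triple logarithm already occurs in the model of \cite{HHY}. Take $Q_1=(1,0)$, $Q_2=(1,1)$, $\tau=0$, $P_1-N_1=3$, $P_2-N_2=4$, and $m=(1,1)$. Then $\lambda_1=\lambda_2=-1$, $\gamma_1=(1,0)$, and $\gamma_2=(0,1)$. Hence, up to factors bounded above and below,
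\[
|q_1|^2\asymp\frac1{r^2(\ln r)^2},\qquad |q_2|^2\asymp\frac1{r^2(\ln r)^2\ln\ln r}.
\]

\section{Balanced fluxes and background functions}

We use two classical alternatives. By Gordan's, the convex hull of finitely many vectors omits $0$ if and only if some $v$ has positive scalar product with all of them. By Stiemke's, a nonempty set $I$ fails to be balanced if and only if some $v$ satisfies $\om_i\cdot v\ge0$ for all $i\in I$, with at least one strict inequality.

If the convex hull of the weights omits $0$, then $v\cdot\mu\ge1$ for some $v$. Every solution then has infinite energy, $v\cdot\ov h$ grows quadratically, and no set is balanced. The theorems hold trivially in this case. \emph{From now on, $0$ lies in the convex hull of the weights.} In particular, the differences $\om_i-\om_j$ span $\R^\nu$.

\begin{lemma}\label{omit}
Let $I$ be the largest balanced subset of an index set $K$, and let $V$ be the span of its weights. Then the convex hull of the vectors $\Pi_{V^\perp}\om_j$, $j\in K\setminus I$, omits $0$. The convex hull of a derived family also omits $0$.
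\end{lemma}

\begin{proof}
Otherwise $\sum_{K\setminus I}\theta_j\om_j-\sum_Ic_i\om_i=0$, where the $\theta_j$ are nonnegative and not all zero. Adding a large multiple of a positive relation on $I$ gives a larger balanced set. For a derived family, we would similarly have $\sum_{T\setminus S}\theta_jv_j-\sum_Sc_jv_j=0$. Adding a small multiple of this to a representation of $\gamma_1$ with support $S$ enlarges the support.
\end{proof}

\begin{lemma}\label{Xi}
The set $\Xi$ is a nonempty closed convex polyhedron, and $\alpha$ attains its minimum at every point of $\Xi$.
\end{lemma}

\begin{proof}
Let $K$ be the largest balanced set, and let $U$ be the span of its weights. We have $\max_{i\in K}(-\om_i\cdot\eta)\ge c|\eta|$ on $U$ for some $c>0$. So for $s\ge1$ the function $\sum_K\re^{s(d_i-\om_i\cdot\eta)}$ has a minimizer $\eta_s\in U$, and comparison with $\eta=0$ shows that $\eta_s$ is bounded. Let $\eta_s\to\eta$ along a sequence $s\to\infty$. We have
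\begin{equation}\label{crit}
\sum_{i\in K}\re^{s(d_i-\om_i\cdot\eta_s)}\om_i=0 .
\end{equation}
Each nonempty set $K_\theta=\{i\in K:d_i-\om_i\cdot\eta\ge\theta\}$ is balanced. If it were not, we could take the scalar product of \eqref{crit} with Stiemke's vector. The indices in $K_\theta$ would contribute at least $\re^{s(\theta-o(1))}$, and the others $O(\re^{s(\theta-\delta)})$ for some $\delta>0$, which is impossible. By Lemma \ref{omit} there is $v\in U^\perp$ with $\om_i\cdot v>0$ for all $i\notin K$. Adding a large multiple of $v$ to $\eta$ leaves the sets $K_\theta$ unchanged and makes $\beta_i\ge1$ for $i\notin K$. The resulting vector satisfies (B).

Let $\xi\in\Xi$. Choose $c_i>0$ on $\{i:\beta_i(\xi)=0\}$ with $\sum c_i=1$ and $\sum c_i\om_i=0$. Then $\alpha(\eta)\ge\sum c_id_i=\alpha(\xi)$ for every $\eta$. Thus $\alpha$ equals its minimum $\alpha_*$ on $\Xi$.

Next, the numbers $\hat\beta_i=\min\{\beta_i(\xi),1\}$ do not depend on $\xi\in\Xi$. Suppose that they differ for $\xi$ and $\eta$. Among the indices where they differ, choose $i$ for which $\kappa=\min\{\beta_i(\xi),\beta_i(\eta)\}$ is least, say $\beta_i(\xi)=\kappa<1$. Then $\om_j\cdot(\eta-\xi)=\beta_j(\eta)-\beta_j(\xi)\ge0$ whenever $\beta_j(\xi)\le\kappa$, with strict inequality for $j=i$. This contradicts (B).

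Since (B) depends only on the $\hat\beta_i$, the set $\Xi$ is defined by the equations $d_i-\om_i\cdot\xi=\alpha_*-\hat\beta_i$ for $\hat\beta_i<1$, together with the inequalities $d_i-\om_i\cdot\xi\le\alpha_*-1$ for $\hat\beta_i=1$.
\end{proof}

This proves Theorem \ref{th2}(iv). The components with $j\in J$ are governed at infinity by an ordinary differential equation in $t$, which we now solve approximately.

\begin{lemma}\label{ode}
Let $(v_j)_{j\in J}$ be a nonempty family whose convex hull omits $0$, and let $c_j>0$. For large $t$ there is a smooth function $\zeta(t)$, with values in the span of the $v_j$, such that
\begin{gather}
\zeta=-2\gamma_1\ln t-\sum_{l=2}^L\gamma_l\ln_lt+O(1),\quad \zeta'=O(t^{-1}),\quad\zeta''=O(t^{-2}),\quad\re^{v_j\cdot\zeta}=O(t^{-2}),\label{z1}\\
\int^\infty t\,\Big|\zeta''-\sum_{j\in J}c_j\re^{v_j\cdot\zeta}v_j\Big|\,\dd t<\infty .\label{z2}
\end{gather}
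\end{lemma}

\begin{proof}
We first show, by induction on $L$, that for every $\theta>0$ there is a smooth function $y(\sigma)$, defined for large $\sigma$ and with values in the span of the $v_j$, such that
\begin{gather}
y=-\sum_{l=2}^L\gamma_l\ln_{l-1}\sigma+O(1),\quad y'=O(\sigma^{-1}),\quad y''=O(\sigma^{-2}),\quad v_j\cdot y\le C\ \ (j\in T),\label{y1}\\
\Theta:=y'-\theta\gamma_1+\sum_{j\in T}c_j\re^{v_j\cdot y}v_j\quad\text{is integrable at infinity}.\label{y2}
\end{gather}
Since $\gamma_1$ is a positive combination of the $v_j$, $j\in S$, the function $\sum_Sc_j\re^{v_j\cdot y}-\theta\gamma_1\cdot y$ is coercive on $Y$. Let $y_*$ be its minimizer and $H$ its Hessian there, which is positive definite on $Y$. If $T=S$, take $y=y_*$.

Otherwise, apply the induction hypothesis with $\theta=1$ to the derived family $\tilde v_j=\Pi_{Y^\perp}v_j$, with coefficients $\tilde c_j=c_j\re^{v_j\cdot y_*}$, $j\in T\setminus S$. This gives functions $\tilde y$ and $\tilde\Theta$. Put
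\[
\chi(\sigma)=-\gamma_2\ln\sigma+\tilde y(\ln\sigma)\in Y^\perp .
\]
Then $\chi'=O(\sigma^{-1})$ and $\chi''=O(\sigma^{-2})$. For $j\in T\setminus S$ we have $\re^{v_j\cdot\chi}=O(\sigma^{-1})$, and this improves to $O(\sigma^{-1-\delta})$, for some $\delta>0$, if $\tilde v_j\cdot\gamma_2>1$. Hence
\begin{equation}\label{chi}
\chi'+\sum_{T\setminus S}\tilde c_j\re^{v_j\cdot\chi}\tilde v_j=\sigma^{-1}\tilde\Theta(\ln\sigma)+O(\sigma^{-1-\delta}),
\end{equation}
which is integrable at infinity. Now set
\[
y=y_*+\chi+y_1,\qquad y_1=-H^{-1}\Pi_Y\sum_{T\setminus S}\tilde c_j\re^{v_j\cdot\chi}v_j .
\]
We have $y_1=O(\sigma^{-1})$, $y_1'=O(\sigma^{-2})$, and $y_1''=O(\sigma^{-3})$, so \eqref{y1} holds. Because $v_j\cdot\chi=0$ for $j\in S$, Taylor's formula gives
\[
\sum_Sc_j\re^{v_j\cdot y}v_j=\theta\gamma_1+Hy_1+O(\sigma^{-2}),\qquad
\sum_{T\setminus S}c_j\re^{v_j\cdot y}v_j=\sum_{T\setminus S}\tilde c_j\re^{v_j\cdot\chi}v_j+O(\sigma^{-2}).
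\]
Thus $\Theta$ differs from \eqref{chi} by $O(\sigma^{-2})$, and the induction is complete.

Finally take $\theta=2$ and $\zeta(t)=-2\gamma_1\ln t+y(\ln t)$. Then \eqref{z1} follows from \eqref{y1}. Moreover,
\[
t^2\Big(\zeta''-\sum_Jc_j\re^{v_j\cdot\zeta}v_j\Big)=y''(\ln t)-\Theta(\ln t)+O(t^{-\delta}),
\]
where the last term comes from the indices $j\notin T$. The right-hand side is integrable with respect to $\dd t/t$, which is \eqref{z2}.
\end{proof}

\begin{proposition}\label{back}
For each $\xi\in\Xi$ there is a smooth $h_0:\R^2\to\R^\nu$ with the expansion \eqref{asym} such that $\Delta h_0\in L^1$ and $\int\Delta h_0\,\dd x=-4\pi\xi$, and such that $\cR=\Delta h_0-M(x,h_0)$ satisfies
\begin{equation}\label{Gamma}
|\cR(x)|\le\Gamma(r),\qquad\int_0^\infty\Gamma(r)\,r\ln(2+r)\,\dd r<\infty,
\end{equation}
for a continuous function $\Gamma$. In particular, $M(x,h_0)\in L^1$.
\end{proposition}

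\begin{proof}
It suffices to define $h_0$ for large $r$ and to extend it smoothly. We use the notation \eqref{IVJ} and write $\beta_i=\beta_i(\xi)$. Let $0=\kappa_0<\dots<\kappa_\ell\le1$ be the values of $\beta_i$ on $I$, and let $I_l=\{i\in I:\beta_i=\kappa_l\}$. Each set $I_0\cup\dots\cup I_l$ is balanced, by (B) if $l<\ell$ and by the definition of $I$ if $l=\ell$. Let $V_l$ be the span of its weights, and put $V_{-1}=\{0\}$. Let $X_l$ be the orthogonal complement of $V_{l-1}$ in $V_l$, and let $\Pi_l$ be the projection onto $X_l$. Then $V=\bigoplus_lX_l$. The vectors $\Pi_l\om_i$, $i\in I_l$, span $X_l$ and have a vanishing combination with positive coefficients.

Write $|f_i|^2=r^{2d_i}b_i(x)$, where $b_i$ is a smooth function of $1/z$ with value $b_i^\infty>0$ at infinity. We look for
\[
h_0=-2\xi t+\zeta(t)+p(x),\qquad\zeta\in V^\perp,\quad p\in V .
\]
Then $\rho_i(x,h_0)=\sigma_i/\sum_j\sigma_j$, where $\sigma_i=b_i(x)r^{-2\beta_i}\re^{\om_i\cdot(\zeta+p)}$. We choose $p$ so that $\Pi_VM(x,h_0)=0$. After the $X_l$ component is multiplied by $r^{2\kappa_l}$, this condition reads
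\begin{equation}\label{alg}
\sum_{i\in I_l}b_i\re^{\om_i\cdot p}\,\Pi_l\om_i+\sum_{i\notin I_0\cup\dots\cup I_l}\vep_{li}\,b_i\re^{\om_i\cdot p}\,\Pi_l\om_i=0,\qquad 0\le l\le\ell,
\end{equation}
where $\vep_{li}=r^{2(\kappa_l-\beta_i)}\re^{\om_i\cdot\zeta}$.

Regard $\vep_{li}$ and $b_i$ as parameters, and first take $\vep_{li}=0$ and $b_i=b_i^\infty$. The $l$th equation then involves only $\Pi_0p,\dots,\Pi_lp$. It says that $\Pi_lp$ is a critical point of $\sum_{I_l}b_i^\infty\re^{\om_i\cdot p}$, viewed as a function on $X_l$. This function is coercive and has positive definite Hessian. So the equations can be solved successively, giving a solution $p_\infty$. The Jacobian at $p_\infty$ is block triangular with invertible diagonal blocks. By the implicit function theorem, \eqref{alg} has a solution $p$ that depends smoothly on the parameters near these values.

Set $Z=\sum_{I_0}b_i^\infty\re^{\om_i\cdot p_\infty}$ and $c_j=8Z^{-1}b_j^\infty\re^{\om_j\cdot p_\infty}$ for $j\in J$. Take $\zeta$ from Lemma \ref{ode}, or $\zeta=0$ if $J$ is empty. For each $\vep_{li}$, either $\beta_i>\kappa_l$, or else $i\in J$ and $\vep_{li}=\re^{v_i\cdot\zeta}$. In both cases \eqref{z1} gives
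\[
\vep_{li}=O(t^{-2}),\qquad r|\nabla\vep_{li}|+r^2|\Delta\vep_{li}|=O(t^{-3}).
\]
The same bounds hold for $b_i-b_i^\infty$. By the chain rule they hold for $p-p_\infty$.

It follows that $\sum_j\sigma_j=Z+O(t^{-2})$. Since $\Pi_VM(x,h_0)=0$, only the indices $i\notin I$ contribute to $M(x,h_0)=\Pi_{V^\perp}M(x,h_0)$. Those with $\beta_i>1$ contribute $O(r^{-2-\delta})$. Hence
\[
r^2M(x,h_0)=\sum_{j\in J}c_j\re^{v_j\cdot\zeta}v_j+O(t^{-4}),\qquad r^2\Delta h_0=\zeta''+O(t^{-3}).
\]
Now \eqref{Gamma} follows from \eqref{z2}, and \eqref{asym} follows from \eqref{z1}. Finally $\Delta h_0=O(r^{-2}t^{-2})$ and $r\pa_rh_0\to-2\xi$, which gives the assertions about $\Delta h_0$.
\end{proof}

By \eqref{Gamma}, the function
\begin{equation}\label{psi}
\psi(r)=\int_1^r\frac{\dd s}{s}\int_s^\infty\Gamma(\varrho)\varrho\,\dd\varrho,\qquad r\ge1,
\end{equation}
is nonnegative and bounded, and $\Delta\psi=-\Gamma$. It will serve as a barrier.

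\section{Planar solutions: comparison inequalities and existence}

We use the following case of \cite[Theorem 1.1]{GT}. \emph{Given finitely many linear subspaces of $\R^\nu$, there is a constant $C$ such that
\begin{equation}\label{GT}
\sum_{j\ge0}|w_{j+1}-w_j|\le C|w_0|
\end{equation}
whenever each $w_{j+1}$ is the orthogonal projection of $w_j$ onto one of these subspaces.}

\begin{lemma}\label{kato}
Let $h$ solve \eqref{eq} in a domain, and let $h_0$ be smooth there. Put $w=h-h_0$ and $\cR=\Delta h_0-M(x,h_0)$. Then
\begin{equation}\label{mono}
w\cdot\big(M(x,h)-M(x,h_0)\big)\ge0,
\end{equation}
with strict inequality where $w\ne0$ and no $f_i$ vanishes. Moreover, in the sense of distributions,
\begin{align}
\Delta|w|&\ge-|\cR|,\label{K1}\\
\Delta\cN(w)&\ge c\sum_i|\rho_i(x,h)-\rho_i(x,h_0)|-C|\cR|,\label{K2}
\end{align}
where the seminorm $\cN$ and the constants $c,C>0$ depend only on the weights.
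\end{lemma}

\begin{proof}
We have $\nabla_h\rho_i=\sum_j\rho_i\rho_j(\om_i-\om_j)$. Put
\[
y_{ij}=-y_{ji}=\big((\om_i-\om_j)\cdot w\big)\int_0^1(\rho_i\rho_j)(x,h_0+sw)\,\dd s .
\]
Then
\[
\rho_i(x,h)-\rho_i(x,h_0)=\sum_jy_{ij},\qquad M(x,h)-M(x,h_0)=8\sum_{i<j}y_{ij}(\om_i-\om_j).
\]
This gives \eqref{mono}, and also its strict form, since the differences of the weights span $\R^\nu$. As $\Delta w=M(x,h)-M(x,h_0)-\cR$, we get
\[
\Delta\sqrt{\vep+|w|^2}\ge \frac{w\cdot\Delta w}{\sqrt{\vep+|w|^2}}\ge-|\cR|,
\]
and \eqref{K1} follows as $\vep\to0$.

Consider the hyperplanes $e^\perp$, where $e$ runs through the unit vectors along the nonzero differences $\om_i-\om_j$. Let $\cN(w_0)$ be the supremum of the left-hand side of \eqref{GT} over all finite sequences of projections onto these hyperplanes. This is a supremum of seminorms, and it is finite by \eqref{GT}. So $\cN$ is a seminorm. By placing one more projection at the start of a sequence, we see that
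\[
\cN(v)\ge|e\cdot v|+\cN\big(v-(e\cdot v)e\big),\qquad v\in\R^\nu .
\]
By convexity, wherever $\cN$ is differentiable,
\[
(e\cdot v)\big(e\cdot\nabla\cN(v)\big)\ge\cN(v)-\cN\big(v-(e\cdot v)e\big)\ge|e\cdot v| .
\]

Let $\cN_\vep$ be a mollification of $\cN$ at scale $\vep$. It is convex, $|\nabla\cN_\vep|\le C$, and $\mathrm{sgn}(e\cdot v)\,e\cdot\nabla\cN_\vep(v)\ge1$ when $|e\cdot v|>\vep$. Therefore
\[
\Delta\cN_\vep(w)\ge\nabla\cN_\vep(w)\cdot\Delta w\ge8\sum_{i<j}y_{ij}(\om_i-\om_j)\cdot\nabla\cN_\vep(w)-C|\cR| .
\]
Each nonzero $y_{ij}$ has the sign of $(\om_i-\om_j)\cdot w$. Letting $\vep\to0$ and using Fatou's lemma, we obtain
\[
\Delta\cN(w)\ge8\sum_{i<j}|\om_i-\om_j||y_{ij}|-C|\cR| .
\]
Since $y_{ij}=0$ when $\om_i=\om_j$, this implies \eqref{K2}.
\end{proof}

\begin{proposition}\label{exist}
If $\xi$ satisfies {\rm(B)} and {\rm(P)}, and $h_0$ is given by Proposition \ref{back}, then \eqref{eq} has a smooth solution $h$ on $\R^2$ for which $h-h_0$ is bounded.
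\end{proposition}

\begin{proof}
For an integer $R\ge2$, minimize $\int_{B_R}\{\frac12|\nabla h|^2+8G(x,h)\}\,\dd x$ over $h\in h_0+H^1_0(B_R)$. Since $G$ is convex in $h$ with bounded $h$-gradient, a minimizer $h_R$ exists. It is smooth on $\ov{B_R}$ and solves \eqref{eq}. Put $w_R=h_R-h_0$ and $\Lambda_R=\max_{\ov{B_1}}|w_R|$. By \eqref{K1} and \eqref{psi}, the function $|w_R|-\psi$ is subharmonic for $1<r<R$. Hence
\begin{equation}\label{sup}
|w_R|\le\Lambda_R+\sup\psi\quad\text{in }B_R .
\end{equation}

Suppose that $\Lambda_R\to\infty$ along a sequence. The functions $w_R/\Lambda_R$ are uniformly bounded by \eqref{sup}, and their Laplacians tend to zero locally uniformly, because $M$ is bounded. A subsequence therefore converges locally uniformly to a bounded harmonic function on $\R^2$, that is, to a constant vector $e$. By the definition of $\Lambda_R$ we have $|e|=1$.

Multiplying the equation for $w_R$ by $w_R/\Lambda_R$ and integrating by parts, we find
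\begin{equation}\label{test}
\int_{B_R}\frac{w_R}{\Lambda_R}\cdot\big(M(x,h_R)-M(x,h_0)\big)\,\dd x\le\int_{B_R}\frac{w_R}{\Lambda_R}\cdot\cR\,\dd x .
\end{equation}
Let $\om_*=\max_i\om_i\cdot e$, which is nonnegative because $0$ lies in the convex hull of the weights. At a point where no $f_i$ vanishes, $\rho_i(x,h_R)\to0$ unless $\om_i\cdot e=\om_*$. So the integrand on the left of \eqref{test}, which is nonnegative by \eqref{mono}, tends almost everywhere to $8\om_*-e\cdot M(x,h_0)$. Fatou's lemma and dominated convergence give
\[
\int_{\R^2}\big(8\om_*-e\cdot M(x,h_0)\big)\,\dd x\le\int_{\R^2}e\cdot\big(\Delta h_0-M(x,h_0)\big)\,\dd x .
\]
Since $M(x,h_0)$ and $\Delta h_0$ are integrable, we conclude that $\om_*=0$ and $-e\cdot\xi\ge0$. Thus all the numbers $\om_i\cdot e$ are nonpositive. They are not all zero, since the weights span $\R^\nu$. Condition (P) then gives $-e\cdot\xi=\sum m_i\,\om_i\cdot e<0$, a contradiction.

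So the $w_R$ are uniformly bounded. By elliptic estimates a subsequence converges in $C^2_{\rm loc}$ to a bounded function $w$, and $h=h_0+w$ is the required solution.
\end{proof}

\section{Planar solutions: classification, fluxes, and energy}

We record two standard facts about circular means.

\begin{lemma}\label{means}
{\rm(a)} Let $u$ be continuous on $\R^2$, with $\ov u\le C\ln r$ for large $r$. If $\Delta u\ge\varphi_1-\varphi_2$ for continuous functions $\varphi_1\ge0$ and $\varphi_2\in L^1$, then $\varphi_1\in L^1$.

{\rm(b)} Let $u$ be smooth, with $\Delta u\in L^1$ and $\ov{|u|}=O(\ln r)$. Then $\ov{|u-\theta\ln r|}=o(\ln r)$, where $\theta=\frac1{2\pi}\int\Delta u\,\dd x$.
\end{lemma}

\begin{proof}
Part (a) follows from Jensen's formula $\ov u(r)-\ov u(1)=\int_1^r(\Delta u)(B_s)\,\frac{\dd s}{2\pi s}$. For (b), let
\begin{equation}\label{pot}
u^*(x)=\frac1{2\pi}\int_{\R^2}\ln\frac{|x-y|}{1+|y|}\,\Delta u(y)\,\dd y .
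\end{equation}
On $|x|=r$, the function $\ln|x-y|-\ln\max\{r,|y|\}$ has mean zero and is at most $\ln2$. So the mean of its modulus is at most $2\ln2$. Also
\[
\big|\ln\max\{r,|y|\}-\ln(1+|y|)\big|\le\ln(2r)\quad\text{for }r\ge1 .
\]
Dominated convergence now gives $\ov{|u^*-\theta\ln r|}=o(\ln r)$. The function $u-u^*$ is harmonic, and the mean of its modulus is $O(\ln r)$, so it is constant.
\end{proof}

We first show that finite energy forces the holomorphic data to be algebraic.

\begin{proposition}\label{poly}
Every finite-energy solution is gauge equivalent to one in which the $f_i$ are polynomials and $\ov{|h|}=O(\ln r)$.
\end{proposition}

\begin{proof}
Write $G$ for $G(x,h(x))$. By \eqref{HG}, $\Delta G$ is nonnegative and integrable. After multiplying all the $f_i$ by a common factor $\re^{g_0}$, we may assume that $G$ equals its potential \eqref{pot}. Since $|x-y|\le(1+|x|)(1+|y|)$, we get
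\begin{equation}\label{upper}
u_i\le G\le C\ln(1+r).
\end{equation}
The means $\ov{\ln|f_i|^2}$ are finite and nondecreasing in $r$. Hence $\om_i\cdot\ov h\le C\ln r$ for $r\ge2$ and all $i$.

By \eqref{eq}, the vector
\[
v=\ov h(r)-h(0)=\frac1{2\pi}\int_{B_r}\ln\frac r{|y|}\,\Delta h(y)\,\dd y
\]
is a nonnegative combination of the weights. By Carath\'eodory's theorem it is a nonnegative combination $\sum c_i\om_i$ of linearly independent weights, so that $\sum c_i\le C|v|$. Therefore
\[
|v|^2=\sum c_i\,\om_i\cdot v\le C|v|\ln r,
\]
and $\ov h=O(\ln r)$. Together with \eqref{upper}, this gives $\ov{\ln|f_i|^2}=O(\ln r)$ and $\ov{|u_i|}=2\,\ov{u_i^+}-\ov{u_i}=O(\ln r)$.

By Jensen's formula each $f_i$ has finitely many zeros. So $f_i=\tilde f_i\re^{\phi_i}$, with $\tilde f_i$ a polynomial and $\phi_i$ entire, and
\[
\ov{|2\,\mathrm{Re}\,\phi_i+\om_i\cdot h|}=O(\ln r).
\]
The map $W:v\mapsto(\om_i\cdot v)_i$ from $\R^\nu$ to $\R^{k+1}$ is injective. Decompose $(\phi_i)_i=Wg+\phi^\perp$, where $g$ and $\phi^\perp$ are entire and $\phi^\perp$ takes values in the complexified orthogonal complement of the range of $W$. Then both $|\mathrm{Re}\,\phi^\perp|$ and $|h+2\,\mathrm{Re}\,g|$ have means $O(\ln r)$. Since $\mathrm{Re}\,\phi^\perp$ is harmonic, $\phi^\perp$ is constant. The transformation \eqref{gauge} defined by $-g$ gives the required form.
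\end{proof}

\begin{proposition}\label{nec}
Let the $f_i$ be polynomials, and let $h$ solve \eqref{eq} with $\ov{|h|}=O(\ln r)$. Then $\Delta h\in L^1$, and the flux $\xi$ satisfies {\rm(B)} and {\rm(P)}. Moreover $h-h_0$ is bounded, where $h_0$ is the background function of $\xi$ from Proposition \ref{back}.
\end{proposition}

\begin{proof}
By Lemma \ref{Xi} we can choose some $\eta\in\Xi$. Let $h_1$ be its background function. Since $\ov{\cN(h-h_1)}=O(\ln r)$, inequality \eqref{K2} and Lemma \ref{means}(a) give
\begin{equation}\label{L1}
\rho_i(x,h)-\rho_i(x,h_1)\in L^1(\R^2)\quad\text{for all }i .
\end{equation}
As $M(x,h_1)\in L^1$, it follows that $\Delta h\in L^1$. Thus the flux $\xi$ is defined, and by Lemma \ref{means}(b),
\begin{equation}\label{slope}
\ov{|h+2\xi\ln r|}=o(\ln r).
\end{equation}

By Markov's inequality, $h=-2\xi\ln r+o(\ln r)$ uniformly on a subset of each large circle having at least half its length. On these subsets,
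\[
\rho_i(x,h)=r^{-2\beta_i(\xi)+o(1)},\qquad\rho_i(x,h_1)=r^{-2\beta_i(\eta)+o(1)} .
\]
If $\min\{\beta_i(\xi),1\}\ne\min\{\beta_i(\eta),1\}$ for some $i$, then the difference in \eqref{L1} has modulus at least $r^{-2+\delta}$ there, for some $\delta>0$. This contradicts its integrability. So the truncated numbers agree for all $i$, and $\xi$ satisfies (B) because $\eta$ does.

Condition (P) says that $-\xi$ is interior to the cone generated by the weights. If it fails, there is $e\ne0$ with $\om_i\cdot e\le0$ for all $i$ and $-\xi\cdot e\ge0$. But then $e\cdot\Delta h<0$ almost everywhere, and integration gives $-\xi\cdot e<0$. Hence (P) holds.

Finally let $w=h-h_0$. By \eqref{slope} we have $\ov{|w|}=o(\ln r)$. Define
\[
u=\big(|w|-\psi-\max_{\ov{B_1}}|w|\big)^+\quad\text{for }r\ge1,\qquad u=0\quad\text{for }r<1 .
\]
By \eqref{K1} and \eqref{psi}, $u$ is subharmonic on $\R^2$. Its mean is a nonnegative convex function of $t$ that vanishes for $t\le0$ and is $o(t)$. So the mean vanishes identically, $u=0$, and $w$ is bounded.
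\end{proof}

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th3}]
Part (i) follows from Propositions \ref{poly} and \ref{nec}. Proposition \ref{nec} also gives the necessity of (B) and (P), and the expansion \eqref{asym}. The bound $L\le\nu$ holds because the $\gamma_l$ are orthogonal and nonzero. If (B) and (P) hold, Proposition \ref{exist} gives a solution $h=-2\xi\ln r+O(\ln\ln r)$. Its flux exists by Proposition \ref{nec}, and equals $\xi$ by \eqref{slope}.

Let $h$ and $\tilde h$ be two solutions as in (ii) with the same flux. Then $w=h-\tilde h$ is bounded by Proposition \ref{nec}, and $|w|$ is subharmonic by \eqref{K1}. So $|w|$ is constant, and
\[
0=\tfrac12\Delta|w|^2=|\nabla w|^2+w\cdot\big(M(x,h)-M(x,\tilde h)\big).
\]
The strict form of \eqref{mono} yields $w=0$.

By \eqref{asym}, $G(x,h)=2\alpha(\xi)\ln r+o(\ln r)$. Since $\Delta G\ge0$, Lemma \ref{means} gives $\int\Delta G\,\dd x=4\pi\alpha(\xi)$. The energy formula follows from \eqref{HG} and Lemma \ref{Xi}.

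For (iii), suppose that two of the solutions are related by \eqref{gauge}. They have the same $F$, hence the same flux. Since $\mathrm{Re}\,g=O(\ln r)$, the function $g$ is constant. Then $\re^{g_0}$ is a rational function without zeros or poles, so $g_0$ is constant too. The converse follows from uniqueness. Part (iv) was proved in Lemma \ref{Xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} and of \eqref{unbroken}]
We use \eqref{Segre}, where now $\om_\epsilon=\sum_j(\epsilon_j-s_j)Q_j$. The origin lies in the convex hull of these weights exactly when $s\in[0,1]^n$. By Theorem \ref{th2}(i), a finite-energy solution has the form $q_j=\re^{Q_j\cdot h/2}f_j^+/f_j^-$, with coprime polynomials $f_j^+$ and $f_j^-$ of degrees $N_j$ and $P_j$. The corresponding projective data are
\[
f_\epsilon=\prod_{\epsilon_j=1}f_j^+\prod_{\epsilon_j=0}f_j^- .
\]
As the $Q_j$ are independent, a constant transformation \eqref{gauge} makes all the $f_j^\pm$ monic. So the data are equivalent to the sets of zeros and poles. For $\xi=-\sum m_jQ_j$ we have $\lambda_j=N_j-P_j-Q_j\cdot\xi$ and
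\begin{equation}\label{cube}
d_\epsilon-\om_\epsilon\cdot\xi=\sum_jP_j+\tau\cdot\xi+\sum_j\epsilon_j\lambda_j .
\end{equation}

A set of vertices of the cube $[0,1]^n$ is balanced exactly when $s$ is a convex combination of all of them with positive coefficients. By \eqref{cube}, the vertices with $\beta_\epsilon=0$ are those of the face on which $\epsilon_j=1$ for $\lambda_j>0$ and $\epsilon_j=0$ for $\lambda_j<0$. They form a balanced set if and only if $s$ lies in the relative interior of this face. In that case no larger set is balanced. The remainder of (B) therefore says that no $\beta_\epsilon$ lies in $(0,1)$, that is, $|\lambda_j|\ge1$ whenever $\lambda_j\ne0$.

Condition (P) says that $m$ is interior to the cone generated by $[0,1]^n-s$. This means that $m_j>0$ if $s_j=0$, and $m_j<0$ if $s_j=1$. So (B) and (P) together are equivalent to \eqref{cond}. Under \eqref{cond} we have $\lambda_j^+=s_j\lambda_j$, and \eqref{cube} gives $\alpha(\xi)=\sum_j(s_jN_j+(1-s_j)P_j)$. The remaining assertions follow from Theorems \ref{th2} and \ref{th3}.

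For $n=2$ and $s=0$, condition \eqref{cond} reads $m>0$ and $\mathcal Am\le K$ componentwise, where $\mathcal A=(Q_j\cdot Q_l)$ and $K=(K_1,K_2)$. If $ac+bd\ge0$, this can be satisfied exactly when $K>0$. If $ac+bd<0$, the matrix $\mathcal A^{-1}$ has positive entries, and it can be satisfied exactly when $\mathcal A^{-1}K>0$. This is \eqref{unbroken}.
\end{proof}

\section{Summary and comments}

We have determined all finite-energy planar BPS solutions of the Abelian gauged harmonic map model with target $(S^2)^n$ or $\C P^k$, for arbitrary charges and vacuum.

\begin{enumerate}
\item[(i)] Finite energy implies that there are finitely many vortices and antivortices and that the magnetic fields are integrable. The polynomial data and the flux determine the solution.

\item[(ii)] A flux is realized if and only if it satisfies the balancing condition (B) and the positivity condition (P). For the dually gauged model in the unbroken vacuum, these lead to the inequalities \eqref{unbroken} on the vortex numbers.

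\item[(iii)] The energy depends only on the degrees of the polynomials and on the weights, even when the flux varies continuously.

\item[(iv)] At infinity each solution is, up to a bounded term, a combination of at most $\nu+1$ iterated logarithms. Their coefficients are computed from the weights, the degrees, and the flux.
\end{enumerate}

Since \eqref{gauge} preserves every subvariety of $\C P^k$ that is invariant under the complexified gauge group, the classification also applies to such subvarieties with the induced metric. We have not refined the bounded term in \eqref{asym}, and in particular we have not revisited the exponential decay in the fully broken vacuum. Nor have we treated the nonsymmetric coupling matrices allowed in \cite[Theorem 5.1]{HHY}. It would be interesting to find the analogue of (B) for non-Abelian gauge groups and for the model coupled with gravity.

\end{document}
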